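\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assump}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[Eigenfunctions with two nodal domains]{Analytic planar domains with infinitely many Neumann eigenfunctions having two nodal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


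\begin{abstract}
We construct bounded planar domains with real analytic boundary for which infinitely many Neumann eigenfunctions, and infinitely many Dirichlet eigenfunctions, have exactly two nodal domains. In contrast with the examples of A.~Stern, the eigenvalues are simple and no separation of variables is used. The domains are bounded by two parallel convex curves. For a generic curve and almost every width, we show that the nodal count does not tend to infinity.

\medskip\noindent\textsc{R\'esum\'e.} Nous construisons des domaines plans born\'es, \`a bord analytique, dont une infinit\'e de fonctions propres de Neumann, et une infinit\'e de fonctions propres de Dirichlet, ont exactement deux domaines nodaux. Les valeurs propres correspondantes sont simples.
\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}

In a bounded domain $\Omega\subset\R^2$, consider the equation
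\begin{equation}\label{E-evp}
-\Delta u=\lambda u,
\end{equation}
with either the Neumann or the Dirichlet boundary condition. List the eigenvalues with multiplicities, $\lambda_1<\lambda_2\le\lambda_3\le\cdots$, and let $(u_j)$ be an associated orthonormal basis of real eigenfunctions. The \emph{nodal domains} of a function $u$ are the connected components of $\{u\neq0\}\cap\Omega$. Their number is written $\beta_0(u)$.

\begin{theorem}[Courant, {\cite[\S VI.6]{CH}}]
For all $j$, one has $\beta_0(u_j)\le j$.
\end{theorem}

On an interval, Sturm's theorem gives equality for all $j$. In the plane, orthogonality only gives $\beta_0(u_j)\ge2$ for $j\ge2$. The weakest conceivable analogue of Sturm's lower bound would be
\begin{equation}\label{E-sturm}
\lim_{j\to\infty}\beta_0(u_j)=\infty .
\end{equation}
Under ergodicity assumptions, \eqref{E-sturm} is known along a subsequence of density one. This is due to Jung and Zelditch \cite{JZ1} and Hezari \cite{Hez}, following work of Ghosh, Reznikov and Sarnak \cite{GRS}. For the full sequence, the known results depend on the boundary condition.

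\medskip\noindent\emph{Dirichlet condition, and closed manifolds.}\\
In 1925, A.~Stern found infinitely many eigenfunctions with two nodal domains on the square and on the round sphere; see Lewy \cite{Lew} and B\'erard and Helffer \cite{BH1}. Jung and Zelditch \cite{JZ2} gave examples on $3$-manifolds with a circle action. All these examples have multiple eigenvalues. Stern's method is to separate variables, and to open the crossings of a product eigenfunction by adding a small element of the same eigenspace. We know of no earlier example in a planar domain with smooth boundary.

\medskip\noindent\emph{Neumann condition.}\\
Stern's construction does not carry over to the Neumann problem in the square. Helffer and Persson Sundqvist \cite[\S10]{HPS} ask whether there is a Neumann analogue of her result. They propose to rule it out by showing that the number of nodal lines reaching the boundary tends to infinity. In their paper on the Extended Courant Property, B\'erard and Helffer \cite[\S1]{BH2} take the square as an indication that Stern's phenomenon might be absent under the Neumann condition.

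\medskip
We show that \eqref{E-sturm} fails for both boundary conditions, even when the boundary is real analytic. An \emph{oval} is a simple closed $C^\infty$ plane curve with positive curvature. Given an oval $\Gamma$ and $w>0$, let $\Omega_w$ be the set of points which lie outside $\Gamma$, at distance less than $w$ from it.

\begin{theorem}\label{T-main}
There is a real analytic oval $\Gamma$ such that, for almost every $w>0$, the following holds in $\Omega_w$, both for the Neumann and for the Dirichlet condition. For every large integer $n$, there is a simple eigenvalue
$$\lambda=\frac{n^2\pi^2}{w^2}+O(1)$$
whose eigenfunction has exactly two nodal domains. In particular, there is $c>0$ such that, for large $j$, at least $c\sqrt j$ of the functions $u_1,\dots,u_j$ have two nodal domains.
\end{theorem}

One can take the oval of length $2\pi$ whose curvature, as a function of arclength, is $1+\eta(\cos2s+\sin4s)$, with $\eta\neq0$ small. The two nodal domains are interlaced spirals, which wind about $n/2$ times around $\Gamma$. The Neumann eigenfunctions vanish at only four boundary points. Since the eigenvalues are simple, no choice of basis is involved.

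Among the domains $\Omega_w$, the failure of \eqref{E-sturm} is the typical behaviour.

\begin{theorem}\label{T-gen}
There is a residual set of ovals, for the $C^\infty$ topology, with the following property. For almost every $w>0$, and for both boundary conditions, every sufficiently large even integer is the number of nodal domains of infinitely many eigenfunctions of $\Omega_w$ with simple eigenvalues.
\end{theorem}

The eigenfunctions we use oscillate $n$ times across $\Omega_w$. Their amplitude along $\Gamma$ is an eigenfunction $a$ of a Hill operator. To first approximation, the nodal set is a grid. We show that the next term of the expansion opens every crossing of this grid, in a direction given by the sign of the derivative of the curvature at the corresponding zero of $a$. This term plays the role of Stern's second eigenfunction.

A similar opening of crossings was used by Eremenko, Jakobson and Nadirashvili \cite[Theorem~3.2]{EJN}, who perturb $J_1(r)\sin\theta$ in $\R^2$. For a fixed eigenvalue index, nodal sets in thin tubes are studied in \cite{FK}, and the opening of a crossing in a perturbed rectangle in \cite{BGM}. Here the domain is fixed and the index tends to infinity.

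\subsection*{Organization of the paper}
In Section~\ref{S-var}, we construct quasimodes, and prove that for almost every width they are $C^2$-close to true eigenfunctions (Proposition~\ref{P-modes}). In Section~\ref{S-nodal}, we count the nodal domains of these eigenfunctions (Proposition~\ref{P-count}). In Section~\ref{S-proof}, we choose the ovals, and prove both theorems.

\begin{remark}
The domains $\Omega_w$ are doubly connected. For large $w$, the rescaled domain $w^{-1}\Omega_w$ is a nearly circular convex domain with an arbitrarily small hole. Our method needs the hole, and we do not decide whether \eqref{E-sturm} can fail in a smooth simply connected domain.
\end{remark}

\section{Variation of the width}\label{S-var}

A quasimode need not be close to any eigenfunction, as Arnold pointed out \cite{Arn}. To deal with this, we vary $w$ and show that the competing eigenvalues move faster than the quasi-eigenvalue. The idea of excluding parameters by comparing the speeds of eigenvalues comes from Hassell \cite{Has}; see also \cite{CdV}.

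\subsection{Geometric framework}

Parametrize $\Gamma$ by arclength, $s\mapsto\gamma(s)$, with $s\in\T=\R/L\Z$. Let $\nu$ be the outer normal and $\kappa>0$ the curvature. The map $(s,t)\mapsto\gamma(s)+wt\,\nu(s)$ identifies $\Sigma=\T\times\,]0,1[$ with $\Omega_w$. The Euclidean metric becomes $h^2ds^2+w^2dt^2$, where
$$h=1+wt\kappa(s).$$
As usual for curved strips \cite{ES}, put $\psi=h^{1/2}u$. This does not change nodal domains, and it turns $-w^2\Delta$ into the operator
\begin{equation}\label{E-H}
H=-\partial_t^2+Q,\qquad Q\psi=-(p\,\psi_s)_s+q\,\psi,
\end{equation}
in $L^2(\Sigma,ds\,dt)$, with
$$p=\frac{w^2}{h^2},\qquad q=w^2\Big(-\frac{\kappa^2}{4h^2}+\frac{h_{ss}}{2h^3}-\frac{5h_s^2}{4h^4}\Big).$$

\textbf{Notation.} Let $n$ be a large integer, and $k=n\pi$. We treat the two boundary conditions together, with the following conventions.
$$
\begin{array}{lllll}
\text{Neumann:}&\rho=w\kappa/(2h),&Y=kt,&\cB A=\rho A-A_t,&\cV=H^1(\Sigma);\\[3pt]
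\text{Dirichlet:}&\rho=0,&Y=kt-\frac\pi2,&\cB A=0,&\cV=H^1_0(\Sigma).
\end{array}
$$
We write $[f]=f|_{t=1}-f|_{t=0}$. A dot denotes $\partial/\partial w$, and $\|\cdot\|$ denotes the $L^2$ norm.

\medskip
The Neumann condition becomes $\psi_t=\rho\psi$ on $\partial\Sigma$. In both cases, $H$ is the nonnegative self-adjoint operator associated with the form
\begin{equation}\label{E-form}
\fh(\psi)=\int_\Sigma(\psi_t^2+p\,\psi_s^2+q\,\psi^2)-\int_\T[\rho\,\psi^2],\qquad\psi\in\cV.
\end{equation}
The form domain does not depend on $w$. We shall use the fact that
\begin{equation}\label{E-pdot}
\dot p=2w/h^3>0 .
\end{equation}

Define the Hill operator $\cL_w$, acting on functions $\chi$ on $\T$, by
\begin{equation}\label{E-hill}
\cL_w\chi=\int_0^1Q\chi\,dt-2[\rho]\chi=-(\bar p\,\chi')'+(\bar q-2[\rho])\chi,
\end{equation}
where $\bar p=w^2/(1+w\kappa)$ and $\bar q=\int_0^1q\,dt$. By the oscillation theorem \cite[Chap.~8, Theorem~3.1]{CL}, its eigenvalues satisfy
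\begin{equation}\label{E-osc}
\mu_1<\mu_2\le\mu_3<\mu_4\le\mu_5<\cdots,
\end{equation}
and the eigenfunctions associated with $\mu_{2r}$ or $\mu_{2r+1}$ have exactly $2r$ zeros, all simple.

We also define
\begin{equation}\label{E-corr}
(\cG\chi)(s,t)=\rho(s,0)\chi(s)+\frac12\int_0^t(Q\chi-\cL_w\chi)(s,\tau)\,d\tau .
\end{equation}
By \eqref{E-hill}, we have $\cG\chi=\rho\chi=\cB\chi$ on $\partial\Sigma$.

\begin{assump}\label{A-simple}
The width $w$ ranges over a compact interval $I\subset\,]0,\infty[$. For some fixed index $m$, the eigenvalue $\mu=\mu_m(w)$ is simple for all $w\in I$.
\end{assump}

We keep this assumption until the end of Section~\ref{S-nodal}. Let $a$ be a real normalized eigenfunction for $\mu$, depending smoothly on $w$. In this section, the constants $c,C>0$ do not depend on $n$ or on $w\in I$.

\subsection{Quasimodes}

For smooth functions $A,B$ on $\overline\Sigma$ and a real number $M$, put $D=-\partial_t^2+Q-M$. Then
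\begin{multline}\label{E-ansatz}
(H-k^2-M)(A\cos Y+B\sin Y)\\=(DA-2kB_t)\cos Y+(DB+2kA_t)\sin Y .
\end{multline}
The function $A\cos Y+B\sin Y$ satisfies the boundary condition if $kB=\cB A$ on $\partial\Sigma$. We take
\begin{equation}\label{E-AB}
A=\sum_{j=0}^{20}k^{-2j}A_j,\qquad B=\sum_{j=0}^{20}k^{-2j-1}B_j,\qquad M=\sum_{j=0}^{20}k^{-2j}M_j ,
\end{equation}
with $A_0=a$, $B_0=\cG a$ and $M_0=\mu$.

\begin{lemma}\label{L-quasi}
One can choose the $A_j,B_j,M_j$ smooth in all variables, including $w$, and independent of $n$, so that the following holds. Let $v$ be the $L^2$-normalization of $A\cos Y+B\sin Y$. Put $E=k^2+M$ and $F=(H-E)v$. Then, for large $n$, we have $v\in\Dom H$ and
\begin{equation}\label{E-quasi}
\|F\|+\|\dot F\|\le\delta:=n^{-40},\qquad\|\dot v\|+|\dot E|\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $D_0=-\partial_t^2+Q-\mu$ and $B_{-1}=0$. We solve, for $0\le j\le20$,
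\begin{align}
2\partial_tA_j&=-D_0B_{j-1}+\sum_{i=1}^{j-1}M_iB_{j-1-i},\label{E-r1}\\
2\partial_tB_j&=D_0A_j-\sum_{i=1}^{j}M_iA_{j-i},\qquad B_j=\cB A_j\ \text{ on }\partial\Sigma.\label{E-r2}
\end{align}
These equations hold for $j=0$. For $j\ge1$, equation \eqref{E-r1} determines $A_j$ up to the addition of a function $a_j(s)$. Problem \eqref{E-r2} is solvable if and only if the integral of its right-hand side over $0\le t\le1$ equals $2[\cB A_j]$. By \eqref{E-hill}, this condition reads
$$(\cL_w-\mu)a_j=M_j\,a+g_j ,$$
where $g_j$ is a smooth function which is already known. Since $\mu$ is simple, there is a unique solution $(M_j,a_j)$ with $a_j\perp a$, and it is smooth in $w$.

The boundary condition is then satisfied exactly. The right-hand side of \eqref{E-ansatz} is $O(k^{-41})$, and so is its $w$-derivative, because $Y$ does not depend on $w$. Finally, the norm of $A\cos Y+B\sin Y$ tends to $1/\sqrt2$ and has a bounded $w$-derivative.
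\end{proof}

\subsection{Preliminary estimates}

Let $\fb(\varphi)=\fh(\varphi)-E\|\varphi\|^2$. For fixed $\varphi\in\cV$, its derivative is
\begin{equation}\label{E-bdot}
\dot\fb(\varphi)=\int_\Sigma\big(\dot p\,\varphi_s^2+(\dot q-\dot E)\varphi^2\big)-\int_\T[\dot\rho\,\varphi^2].
\end{equation}
We write $|\varphi|_\partial$ for the norm in $L^2(\partial\Sigma)$.

\begin{lemma}\label{L-trace}
Let $\varphi\in\Dom H$, $f=(H-E)\varphi$ and $X=\|\varphi\|+\|f\|$. Then
$$|\varphi|_\partial^2\le\|\varphi_s\|^2+CX^2,\qquad\dot\fb(\varphi)\ge c\|\varphi_s\|^2-CX^2 .$$
\end{lemma}

\begin{proof}
In view of \eqref{E-pdot} and \eqref{E-bdot}, it suffices to prove that, for $0<\varepsilon<1$,
\begin{equation}\label{E-trace}
|\varphi|_\partial^2\le C\varepsilon^2\|\varphi_s\|^2+C_\varepsilon X^2,
\end{equation}
with $C$ independent of $\varepsilon$. Only the Neumann case needs a proof. We use the elementary inequality
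\begin{equation}\label{E-elem}
|g|_\partial^2\le C\|g\|\,(\|g\|+\|g_t\|).
\end{equation}
Combined with $\fh(\varphi)=E\|\varphi\|^2+\langle f,\varphi\rangle$, it gives $\|\varphi_t\|\le CkX$.

Let $\Pi$ be the projection onto the Fourier modes in $s$ with frequency at most $\varepsilon k$. Since $\|(1-\Pi)\varphi\|\le\|\varphi_s\|/(\varepsilon k)$, inequality \eqref{E-elem} yields
$$|(1-\Pi)\varphi|_\partial^2\le C\varepsilon^{-1}\|\varphi_s\|\,X .$$
The function $g=\Pi\varphi$ satisfies $g_{tt}+k^2g=G$, where
$$G=\Pi\big((Q-M)\varphi-f\big),\qquad\|G\|\le C(\varepsilon k\|\varphi_s\|+X).$$
For fixed $s$, the function $g$ is the sum of $k^{-1}\int_0^t\sin(k(t-\tau))G(s,\tau)\,d\tau$ and of a sinusoid of frequency $k$. The maximum of this sinusoid is $\sqrt2$ times its norm in $L^2(0,1)$. Hence
$$|g|_\partial\le C(\|g\|+k^{-1}\|G\|)\le C(\varepsilon\|\varphi_s\|+X),$$
and \eqref{E-trace} follows.
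\end{proof}

\begin{lemma}\label{L-pos}
For large $n$, for all $w\in I$, and for all $\varphi\in\Dom H$ orthogonal to $v$,
$$\dot\fb(\varphi)\ge\|\varphi\|^2-C\|(H-E)\varphi\|^2 .$$
\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence of data $(n,w,\Lambda,\varphi)$, with $n\to\infty$, $\Lambda\to\infty$, $w\to w_\infty$, $\|\varphi\|=1$ and $\varphi\perp v$, such that
$$\dot\fb(\varphi)<1-\Lambda\|f\|^2,\qquad f=(H-E)\varphi .$$
By Lemma~\ref{L-trace}, $\|f\|$ tends to $0$, while $\|\varphi_s\|$ and $|\varphi|_\partial$ remain bounded.

Let $(e_l)$ be the orthonormal basis of $L^2(0,1)$ made of multiples of $\cos l\pi t$ in the Neumann case, and of $\sin l\pi t$ in the Dirichlet case. Thus $e_n=\sqrt2\cos Y$. Fix $\chi\in C^\infty(\T)$. Testing the equation against $\chi e_l$ gives
$$\pi^2(l^2-n^2)\langle\varphi,\chi e_l\rangle=\langle f+(M-q)\varphi,\chi e_l\rangle-\langle p\varphi_s,\chi'e_l\rangle+\int_\T[\rho\varphi\chi e_l].$$
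The right-hand side is bounded uniformly in $l$, and $|l^2-n^2|\ge n|l-n|$. Therefore
$$\sum_{l\neq n}\langle\varphi,\chi e_l\rangle^2=O(n^{-2}).$$
Apply this to each Fourier mode $\chi$ on $\T$. The high modes contribute uniformly little, because $\|\varphi_s\|$ is bounded. It follows that $\varphi-e_n\int_0^1\varphi e_n\,dt$ tends to $0$ in $L^2(\Sigma)$. The functions $\int_0^1\varphi e_n\,dt$ are bounded in $H^1(\T)$. Along a subsequence, we thus have
$$\|\varphi-\alpha e_n\|\to0,\qquad\text{for some }\alpha\in L^2(\T)\text{ with }\|\alpha\|=1 .$$

To identify $\alpha$, put $\chi^\sharp=\chi\cos Y+k^{-1}(\cG\chi)\sin Y$. This function belongs to $\Dom H$. By \eqref{E-corr} and \eqref{E-ansatz},
$$(H-E)\chi^\sharp=\big((\cL_w-\mu)\chi\big)\cos Y+O(k^{-1}).$$
Since $\langle\varphi,(H-E)\chi^\sharp\rangle=\langle f,\chi^\sharp\rangle$ tends to $0$, the function $\alpha$ is a weak solution of $(\cL_w-\mu)\alpha=0$ at $w=w_\infty$. As $\mu$ is simple, $\alpha=\pm a$. Then $\langle\varphi,v\rangle\to\pm1$, which contradicts $\varphi\perp v$.
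\end{proof}

\subsection{From quasimodes to eigenfunctions}

\begin{proposition}\label{P-modes}
For almost every $w\in I$, and for all $n\ge n_0(w)$, the operator $H$ has a simple eigenvalue $k^2+\mu+O(k^{-2})$, with an eigenfunction
\begin{equation}\label{E-psi}
\psi=A\cos Y+B\sin Y+e,\qquad\|e\|_{C^2(\overline\Sigma)}=O(k^{-5}).
\end{equation}
Here $A$ and $B$ are given by \eqref{E-AB}.
\end{proposition}

\begin{proof}
The forms \eqref{E-form} have a fixed domain and depend analytically on $w$, and $H$ has compact resolvent. By the Rellich--Kato theorem \cite[Chap.~VII, \S\S3--4]{Kat}, there is an orthonormal basis of eigenfunctions $\psi_l$, with eigenvalues $E_l$, which depend analytically on $w\in I$. Moreover $\dot E_l=\dot\fh(\psi_l)$. In particular, $|\dot E_l|\le C(1+E_l)$. By Gronwall's lemma, and Weyl's law at one point of $I$, at most $Cn^2$ of the functions $E_l$ come within $\delta$ of $E$ somewhere in $I$.

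For $\chi\in\cV$, we have $\fb(v,\chi)=\langle F,\chi\rangle$. Differentiating in $w$, with $\chi$ fixed, gives $\dot\fb(v,\chi)=\langle\dot F,\chi\rangle-\fb(\dot v,\chi)$. By \eqref{E-quasi},
\begin{equation}\label{E-cross}
|\dot\fb(v,\chi)|\le\delta\|\chi\|+C\|(H-E)\chi\|\qquad\text{for }\chi\in\Dom H .
\end{equation}

Put $x_l=E_l-E$, so that $\dot x_l=\dot\fb(\psi_l)$. At a width for which $|x_l|\le\delta$, write $\psi_l=\langle\psi_l,v\rangle v+\varphi$. Inequality \eqref{E-cross}, applied to $\chi=\psi_l$ and to $\chi=v$, shows that $\dot\fb(\varphi)=\dot x_l+O(\delta)$. We also have $\|(H-E)\varphi\|\le2\delta$. Lemma~\ref{L-pos} now gives
$$1-\langle\psi_l,v\rangle^2=\|\varphi\|^2\le\dot x_l+C\delta .$$
The function $\mathbf 1_{\{|x_l|\le\delta\}}\dot x_l$ is, almost everywhere, the derivative of the truncation of $x_l$ at the levels $\pm\delta$. Its integral over $I$ is therefore at most $2\delta$. Consequently,
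$$S_n(w):=\sum_{l:\,|x_l(w)|\le\delta}\big(1-\langle\psi_l,v\rangle^2\big)\quad\text{satisfies}\quad\int_IS_n\,dw\le Cn^2\delta=Cn^{-38}.$$
The series $\sum n^{36}S_n$ thus converges almost everywhere. For almost every $w$, we get $S_n(w)\le n^{-36}$ for all large $n$.

Fix such $w$ and $n$. The sum defining $S_n$ has at least one term, since $\|F\|\le\delta$. It has at most one term, since two terms would give $S_n\ge1$ by Bessel's inequality. The corresponding eigenvalue $E_l$ is therefore simple, and $\|\psi_l-v\|\le2n^{-18}$ for a suitable choice of the sign of $\psi_l$.

Both $\psi_l$ and $v$ are $O(n^8)$ in $H^8(\Sigma)$, the first by elliptic regularity and the second by construction. By interpolation, $\psi_l-v$ is $O(n^{-5})$ in $H^4(\Sigma)$, and hence in $C^2(\overline\Sigma)$. It remains to multiply by the norm of $A\cos Y+B\sin Y$.
\end{proof}

\section{Nodal domains in an annulus of constant width}\label{S-nodal}

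We fix a width $w$ for which the conclusion of Proposition~\ref{P-modes} holds. We assume that $a$ has $2r\ge2$ zeros $s_i$, $i\in\Z/2r\Z$, numbered in cyclic order.

\subsection{Preparation}

Put $b=\cG a$. In every $C^j$ norm,
\begin{equation}\label{E-lead}
A=a+O(k^{-2}),\qquad B=k^{-1}b+O(k^{-3}).
\end{equation}
The crossings of the nodal set of $a\cos Y$ lie on the segments $\{s=s_i\}$. The next lemma shows that $b$ does not change sign along any of these segments.

\begin{lemma}\label{L-b}
At a zero $s_i$ of $a$,
$$b(s_i,t)=-\frac{w\,\bar p(s_i)}{2\,h(s_i,t)^2}\;t(1-t)\,\kappa'(s_i)\,a'(s_i).$$
\end{lemma}

\begin{proof}
Let $P=\int_0^tp\,d\tau=w^2t/h$. At $s_i$, both $a$ and $\cL_wa$ vanish, and hence so does $(\bar pa')'$. By \eqref{E-corr}, at $s=s_i$,
$$2b=-\partial_s(Pa')=-\bar p\,a'\,\partial_s(P/\bar p).$$
Finally, $P/\bar p=t(1+w\kappa)/h$ has $s$-derivative $w\kappa'\,t(1-t)/h^2$.
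\end{proof}

\subsection{The nodal count}

\begin{proposition}\label{P-count}
Assume that $\kappa'(s_i)\neq0$ for all $i$, and put
$$\epsilon_i=\sgn\kappa'(s_i),\qquad\sigma=\sum_{i\in\Z/2r\Z}\epsilon_i .$$
For large $n$, the eigenfunction \eqref{E-psi} has the following properties.
\begin{enumerate}
\item If $\sigma\neq0$, then $\beta_0(\psi)=2r$.
\item If $\sigma=0$, then $n\le\beta_0(\psi)\le n+2r+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t_1<\dots<t_N$ be the zeros of $\cos Y$ in $]0,1[$. We have $N=n$ in the Neumann case and $N=n-1$ in the Dirichlet case. In both cases, $\frac1{2n}\le t_j\le1-\frac1{2n}$. Put $t_j^\pm=t_j\pm k^{-5/3}$.

We call $\T\times[t_j^-,t_j^+]$ the $j$-th \emph{strip}. The closures in $\Sigma$ of the components of the complement of the strips are called \emph{bands}. They are numbered $0,\dots,N$, so that the $j$-th strip lies between the bands $j-1$ and $j$.

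\medskip\noindent\textbf{Claim 1.} \emph{On the bands, $\psi/\cos Y-a$ and its $s$-derivative are $O(k^{-1/3})$.}

\smallskip
Where $|\cos Y|\ge\frac12k^{-2/3}$, this follows from \eqref{E-psi} and \eqref{E-lead}. The only other points of the bands occur in the Dirichlet case, at a distance $d\le\frac1{2n}$ from $\partial\Sigma$. There $|\cos Y|\ge2kd/\pi$. Since $B$ and $e$ vanish on $\partial\Sigma$, the functions $B,B_s,e,e_s$ are $O(d/k)$, and the claim follows.

\smallskip
Consequently, on each circle $\T\times\{t\}$ contained in a band, $\psi$ has exactly $2r$ zeros $z_i(t)=s_i+O(k^{-1/3})$. They are simple, and depend continuously on $t$. The set $\{\psi\neq0\}$ meets the band $j$ in $2r$ connected components, the \emph{cells}
$$K_{i,j}=\{(s,t)\text{ in the band }j\ :\ z_i(t)<s<z_{i+1}(t)\}.$$

\medskip\noindent\textbf{Claim 2.} \emph{On each segment $\{s\}\times[t_j^-,t_j^+]$, the function $\psi$ is strictly monotone or has no zero. If $s=s_i$, it has no zero, and its sign is that of $b(s_i,t_j)\sin Y(t_j)$.}

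\smallskip
On a strip, $|\cos Y|\le k^{-2/3}$. Hence
$$\psi_t=(A_t+kB)\cos Y+(B_t-kA)\sin Y+e_t=-k\,a\sin Y+O(k^{-2/3}).$$
If $|a(s)|\ge k^{-3/2}$, this derivative does not vanish. Otherwise $s=s_i+O(k^{-3/2})$ for some $i$. Then $A\cos Y=O(k^{-13/6})$, and
$$\psi(s,t)=k^{-1}b(s_i,t_j)\sin Y(t_j)+O(k^{-13/6}).$$
By Lemma~\ref{L-b}, and because $t_j(1-t_j)\ge\frac1{4n}$, the main term is at least $ck^{-2}$ in absolute value. This proves the claim.

\medskip
Say that two cells are \emph{linked} if they contain the two ends of a segment $\{s\}\times[t_j^-,t_j^+]$, and $\psi$ has the same sign on both.

\medskip\noindent\textbf{Claim 3.} \emph{The nodal domains of $\psi$ correspond bijectively to the connected components of the graph whose vertices are the cells, and whose edges are the links.}

\smallskip
By Claim~2, linked cells lie in the same nodal domain. By the same claim, a point of a strip at which $\psi\neq0$ is joined to at least one cell by a segment $\{s=\text{const}\}$ on which $\psi$ does not vanish. If it is joined in this way to two cells, they are linked. Each point of $\{\psi\neq0\}$ is thus assigned one component of the graph. This assignment is locally constant, and the claim follows.

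\medskip\noindent\textbf{Claim 4.} \emph{The linked pairs are exactly the pairs $(K_{i-1,j},K_{i,j+\epsilon_i})$, with $j$ and $j+\epsilon_i$ in $\{0,\dots,N\}$.}

\smallskip
The function $\cos Y$ has opposite signs at $t_j^-$ and $t_j^+$. So $\psi$ has the same sign at $(s,t_j^-)$ and $(s,t_j^+)$ if and only if $s$ lies strictly between $z_i(t_j^-)$ and $z_i(t_j^+)$ for some $i$. By Claim~2, this interval contains $s_i$.

The sign of $\cos Y(t_j^+)$ is that of $-\sin Y(t_j)$. By Claim~2 and Lemma~\ref{L-b}, the sign of $\psi/\cos Y$ at $(s_i,t_j^+)$ is therefore that of $\epsilon_i\,a'(s_i)$. If $\epsilon_i=1$, we obtain $z_i(t_j^+)<s_i<z_i(t_j^-)$, and the link joins $K_{i-1,j-1}$ to $K_{i,j}$. If $\epsilon_i=-1$, the inequalities are reversed, and the link joins $K_{i-1,j}$ to $K_{i,j-1}$. This proves the claim.

\medskip
Call $K_{i,j+\epsilon_i}$ the successor of $K_{i-1,j}$. Each cell has at most one successor and at most one predecessor, so the components of the graph are paths and cycles. For each $i$, exactly one cell $K_{i-1,j}$ has no successor. There are thus exactly $2r$ paths.

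Taking the successor $2r$ times changes $(i,j)$ into $(i,j+\sigma)$. If $\sigma\neq0$, there is no cycle, and Assertion~(1) follows. If $\sigma=0$, each cycle contains exactly one cell $K_{0,j}$, and each cell $K_{0,j}$ with $r\le j\le N-r$ lies on a cycle. The number of cycles is then between $N+1-2r$ and $N+1$, which gives Assertion~(2).
\end{proof}

\begin{remark}
In the Neumann case, Claim~1 holds up to $\partial\Sigma$, so that $\psi$ has exactly $2r$ zeros on each boundary curve. If $\Gamma$ has an axis of symmetry, the signs $\epsilon_i$ in Proposition~\ref{P-count} cancel in pairs. This is why the ovals used below have no such axis.
\end{remark}

\section{Proof of Theorems~\ref{T-main} and \ref{T-gen}}\label{S-proof}

\subsection{Construction of the ovals}

In the Neumann case, $-2[\rho]=w^2\kappa^2/(1+w\kappa)$. In both cases, the operators $w^{-2}\cL_w$, with domain $H^2(\T)$, form an analytic family in a neighborhood of $[0,\infty[$. At $w=0$, this family takes the value
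\begin{equation}\label{E-L0}
-\frac{d^2}{ds^2}+c_0\,\kappa^2,\qquad c_0=\tfrac34\ \text{(Neumann)},\quad c_0=-\tfrac14\ \text{(Dirichlet)}.
\end{equation}

\begin{definition}
Let $r\ge1$ and $w\ge0$. An oval has the property $(P_r)$ at $w$ if the eigenvalues of $w^{-2}\cL_w$ with indices $2r$ and $2r+1$ are distinct, and their eigenfunctions vanish at no critical point of $\kappa$.
\end{definition}

\begin{lemma}\label{L-ex}
For $r\ge1$ and small $\eta\neq0$, the function
$$\kappa(s)=1+\eta(\cos2rs+\sin4rs),\qquad s\in\R/2\pi\Z,$$
is the curvature of a real analytic oval $\Gamma_r$. This oval has the property $(P_r)$ at $w=0$, for both boundary conditions.
\end{lemma}

\begin{proof}
The function $\kappa$ is positive and $\pi$-periodic, with mean $1$. A unit speed curve with this curvature satisfies $\gamma'(s+\pi)=-\gamma'(s)$. It is therefore closed, with total curvature $2\pi$, and hence it is an oval.

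The potential in \eqref{E-L0} is $c_0+2c_0\eta(\cos2rs+\sin4rs)+O(\eta^2)$. In the basis $(\cos rs,\sin rs)$ of the unperturbed eigenspace, the matrix of the first order term is $\mathrm{diag}(c_0\eta,-c_0\eta)$. The double eigenvalue thus splits. As $\eta\to0$, the eigenfunctions tend in $C^1$ to multiples of $\cos rs$ and $\sin rs$. Their zeros tend to multiples of $\pi/(2r)$. At these points, the function $\kappa'/\eta=-2r\sin2rs+4r\cos4rs$ takes the value $4r$.
\end{proof}

\begin{lemma}\label{L-allw}
Assume that $\kappa$ has finitely many critical points, and that $(P_r)$ holds at $w=0$. Then, for almost every $w>0$, the conclusions of Propositions~\ref{P-modes} and~\ref{P-count} hold for $\mu=\mu_{2r}(w)$.
\end{lemma}

\begin{proof}
By \eqref{E-osc}, the eigenvalues with indices $2r$ and $2r+1$ never meet the rest of the spectrum. By Rellich's theorem, they can be labelled so as to depend analytically on $w\ge0$, with normalized eigenfunctions which are analytic in $w$ with values in $H^2(\T)$.

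Consider the difference of the two eigenvalues, and the values of the two eigenfunctions at the critical points of $\kappa$. These are finitely many analytic functions of $w$, none of which vanishes at $0$. Hence $(P_r)$ holds outside a closed discrete set of widths. The remaining positive widths form a countable union of compact intervals on which Assumption~\ref{A-simple} and the hypothesis of Proposition~\ref{P-count} are satisfied.
\end{proof}

\subsection{Proof of Theorem~\ref{T-main}}

Take $\Gamma=\Gamma_1$. Lemmas~\ref{L-ex} and~\ref{L-allw} apply with $r=1$, for both boundary conditions. The coefficients of $\cL_w$ are $\pi$-periodic. When $\mu_2$ is simple, we thus have $a(s+\pi)=\pm a(s)$, and the two zeros of $a$ differ by $\pi$. Since $\kappa'$ is $\pi$-periodic, $\sigma=\pm2$.

For almost every $w$ and all large $n$, Proposition~\ref{P-modes} gives a simple eigenvalue $w^{-2}(n^2\pi^2+\mu_2)+O(n^{-2})$ of $-\Delta$ in $\Omega_w$. By Proposition~\ref{P-count}, its eigenfunction has exactly two nodal domains. The last assertion of the theorem follows from Weyl's law, $\lambda_j\sim4\pi j/|\Omega_w|$. \qed

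\subsection{Proof of Theorem~\ref{T-gen}}

Up to translation, an oval is determined by its radius of curvature $R=1/\kappa$, viewed as a function of the normal angle $\theta$; one has $ds=R\,d\theta$. The ovals thus form the convex Baire space
$$\cO=\Big\{R\in C^\infty(\R/2\pi\Z)\ :\ R>0,\ \int_0^{2\pi}R\,e^{i\theta}d\theta=0\Big\}.$$
It suffices to treat each boundary condition separately. Put
$$J(w)=\int_\T\sgn(\kappa')\,\sqrt{1+w\kappa}\;ds .$$

\noindent\textbf{Claim 5.} \emph{The ovals for which $\kappa$ is a Morse function and $J(0)\neq0$ form an open dense subset of $\cO$.}

\smallskip
The set is clearly open. By Sard's theorem, $R+x\cos2\theta+y\sin2\theta$ is a Morse function for almost all $(x,y)\in\R^2$. If $R$ is a Morse function, add to it a small function supported in an arc on which $R'>0$, orthogonal to $\cos\theta$ and $\sin\theta$, and with nonzero mean. This preserves $\sgn R'$, and changes the value of $J(0)=-\int\sgn(R')\,R\,d\theta$.

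\medskip\noindent\textbf{Claim 6.} \emph{For each $r$, the ovals with the property $(P_r)$ at $w=0$ form an open dense subset of $\cO$.}

\smallskip
The set is open because simple eigenvalues and their eigenfunctions depend continuously on $R$. Real analytic functions are dense in $\cO$. Let $R_0$ be one of them, let $R_1$ correspond to $\Gamma_r$, and put $R_\tau=(1-\tau)R_0+\tau R_1$ for $0\le\tau\le1$.

Written in the variable $\theta$ and conjugated by $R_\tau^{1/2}$, the operators \eqref{E-L0} form a self-adjoint family whose coefficients are analytic in $(\theta,\tau)$. As in Lemma~\ref{L-allw}, the two eigenvalues and their eigenfunctions can be labelled analytically in $\tau$. The eigenfunctions solve an analytic differential equation with initial data analytic in $\tau$, so they are analytic in $(\theta,\tau)$. Their zeros are simple, and hence analytic in $\tau$.

The difference of the two eigenvalues, and the values of $R_\tau'$ at these zeros, are therefore analytic functions of $\tau$. By Lemma~\ref{L-ex}, none of them vanishes at $\tau=1$. So $(P_r)$ holds for all but finitely many $\tau$, and the claim follows.

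\medskip
Let $\Gamma$ belong to the intersection of the sets given by Claims~5 and~6, which is residual. The function $J$ is analytic and not identically zero. For almost every $w$, we thus have $J(w)\neq0$, and the conclusion of Lemma~\ref{L-allw} holds for all $r$ at once.

Fix such a width. By the Liouville transformation and Sturm's comparison theorem, the number of zeros of the eigenfunction for $\mu_{2r}$ in a fixed arc $U\subset\T$ is
$$2r\,\frac{\int_U\bar p^{-1/2}\,ds}{\int_\T\bar p^{-1/2}\,ds}+o(r)\qquad\text{as }r\to\infty .$$
Here $\bar p^{-1/2}=w^{-1}\sqrt{1+w\kappa}$. The sets $\{\kappa'>0\}$ and $\{\kappa'<0\}$ are finite unions of arcs, so that
$$\sigma=\frac{2r\,J(w)}{\int_\T\sqrt{1+w\kappa}\,ds}+o(r).$$
Hence $\sigma\neq0$ for all large $r$. For each such $r$, Propositions~\ref{P-modes} and~\ref{P-count} give infinitely many simple eigenvalues whose eigenfunctions have exactly $2r$ nodal domains. \qed

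\begin{thebibliography}{99}

\bibitem{Arn} V.~I. Arnold. Modes and quasimodes. \emph{Funct. Anal. Appl.} 6 (1972).

\bibitem{BGM} T.~Beck, M.~Gupta and J.~L. Marzuola. Nodal set openings on perturbed rectangular domains. arXiv:2204.12009.

\bibitem{BH1} P.~B\'erard and B.~Helffer. Nodal sets of eigenfunctions, Antonie Stern's results revisited. \emph{Actes du s\'eminaire de Th\'eorie spectrale et g\'eom\'etrie} 32 (2014--2015), 1--37.

\bibitem{BH2} P.~B\'erard and B.~Helffer. Level sets of certain Neumann eigenfunctions under deformation of Lipschitz domains. Application to the Extended Courant Property. arXiv:1805.01335.

\bibitem{CL} E.~A. Coddington and N.~Levinson. \emph{Theory of ordinary differential equations}. McGraw-Hill, 1955.

\bibitem{CdV} Y.~Colin de Verdi\`ere. Modes and quasi-modes on surfaces: variation on an idea of Andrew Hassell. arXiv:0902.2095.

\bibitem{CH} R.~Courant and D.~Hilbert. \emph{Methods of mathematical physics}, Vol.~1. Interscience, 1953.

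\bibitem{EJN} A.~Eremenko, D.~Jakobson and N.~Nadirashvili. On nodal sets and nodal domains on $S^2$ and $\R^2$. \emph{Ann. Inst. Fourier} 57 (2007). arXiv:math/0611627.

\bibitem{ES} P.~Exner and P.~\v{S}eba. Bound states in curved quantum waveguides. \emph{J. Math. Phys.} 30 (1989).

\bibitem{FK} P.~Freitas and D.~Krej\v{c}i\v{r}\'{\i}k. Location of the nodal set for thin curved tubes. arXiv:math/0602470.

\bibitem{GRS} A.~Ghosh, A.~Reznikov and P.~Sarnak. Nodal domains of Maass forms~I. \emph{Geom. Funct. Anal.} 23 (2013).

\bibitem{Has} A.~Hassell. Ergodic billiards that are not quantum unique ergodic. With an appendix by the author and L.~Hillairet. \emph{Ann. of Math.} 171 (2010).

\bibitem{HPS} B.~Helffer and M.~Persson Sundqvist. Nodal domains in the square -- the Neumann case. \emph{Mosc. Math. J.} 15 (2015), 455--495.

\bibitem{Hez} H.~Hezari. Quantum ergodicity and $L^p$ norms of restrictions of eigenfunctions. \emph{Comm. Math. Phys.} 357 (2018).

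\bibitem{JZ1} J.~Jung and S.~Zelditch. Number of nodal domains of eigenfunctions on non-positively curved surfaces with concave boundary. \emph{Math. Ann.} 364 (2016).

\bibitem{JZ2} J.~Jung and S.~Zelditch. Boundedness of the number of nodal domains for eigenfunctions of generic Kaluza--Klein $3$-folds. \emph{Ann. Inst. Fourier} 70 (2020).

\bibitem{Kat} T.~Kato. \emph{Perturbation theory for linear operators}. Second edition, Springer, 1976.

\bibitem{Lew} H.~Lewy. On the minimum number of domains in which the nodal lines of spherical harmonics divide the sphere. \emph{Comm. Partial Differential Equations} 2 (1977).

\end{thebibliography}

\end{document}
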